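\documentclass[aps,prd,onecolumn,showpacs,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[4]

\begin{document}

\title{Range of Validity of the Inflationary Higgs Approximation for Neutron Stars and Emergence of General Relativistic Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on neutron stars in the non-minimally coupled Higgs model has suggested that the inflationary approximation of the model is the only self-consistent one. We examine this question analytically for the exact model, with coupling $1+\xi\phi^2$ and potential $\lambda\phi^4$, including full backreaction and a general equation of state. We first prove that the number of static scalarized stars with a given central pressure grows at least as $\sqrt{\xi}$. We then let $\xi\to\infty$ at fixed $\mu=\lambda/\xi^2$. Along subsequences, the nodeless stars converge to solutions of an obstacle problem. The limiting Lagrangian is $\mathcal{R}+\max(\mathcal{R},0)^2/(4\mu)$, rather than the Starobinsky Lagrangian of the inflationary approximation. That approximation becomes exact inside the star for every $\mu$ if and only if the matter obeys $3P\le\epsilon$ throughout. Otherwise, for large enough $\mu$, the Higgs field is exponentially small in $\sqrt{\xi}$ in a region of finite size, where general relativity is recovered. We give an explicit condition on the equation of state for this region to be a central core, and we find the exact suppression exponent. We also show that the non-inflationary approximation is self-consistent, from the center to the surface, in an explicit range of parameters.
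\end{abstract}

\pacs{04.50.Kd, 04.40.Dg, 97.60.Jd, 98.80.Cq}

\maketitle

\section*{Introduction}

Gravitational waves from binary mergers \cite{GW} have turned neutron stars (NSs) into a testing ground for both the equation of state (EoS) of dense matter and the theory of gravity \cite{Olmo}. Among the alternatives to general relativity (GR), scalar-tensor theories have received particular attention, because a NS can carry a scalar field that is absent in weak gravity \cite{DEF,Salgado,MO}. The Higgs model, with non-minimal coupling $\xi\phi^2\mathcal{R}$ and potential $\lambda\phi^4$, stands out among them since it also drives inflation \cite{BS}. During inflation the kinetic term of $\phi$ is negligible, and the model reduces to Starobinsky gravity \cite{Star,Kehagias,Mishra}.

Odintsov and Oikonomou \cite{OO} computed static NSs in this inflationary approximation, which requires $\xi^2\phi^2\gg1$. Oikonomou \cite{Oik} then considered the non-inflationary window $1/(12\xi)\ll\xi\phi^2\ll1$, for three EoSs and one choice of couplings. The numerical solutions left the window, and it was concluded that only the inflationary approximation describes NSs consistently. Both works solve approximate equations and test the approximation afterwards, so the behavior of the exact model is left open.

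Several numerical studies bear on this question. Stars with a symmetry-breaking Higgs potential were constructed in \cite{Fuzfa,Arapoglu}, and multiple scalarized branches at a fixed central density were found in \cite{MO,Ji}. Closest to the effect studied here are \cite{Morisaki,Rosca,Kuan}. They find, in massive scalar-tensor theories, that the scalar field of a heavy NS can be suppressed in the core and concentrated in a shell.

In this work we determine which regime the exact model selects. We prove that its stars exist (Theorem \ref{t:ex}), and that at large $\xi$ the nodeless ones are governed by a free boundary problem (Theorem \ref{t:lim}). Our main result, Theorem \ref{t:dich}, is that the inflationary approximation becomes exact inside the star for every $\mu=\lambda/\xi^2$ if and only if the pressure $P$ and energy density $\epsilon$ satisfy $3P\le\epsilon$ throughout. Realistic EoSs violate this inequality at the center of stars with compactness above about $0.26$ \cite{Podkowka}. Theorem \ref{t:core} describes the general relativistic core that can then form. To our knowledge, the free boundary limit, the criterion and the suppression exponent are new.

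\section{Exact Higgs Scalar-tensor Gravity in the Einstein Frame and Static NSs at Strong Coupling}

\subsection{The action and the stellar equations}

We use geometrized units and the Jordan frame action of \cite{Oik},
\begin{equation}\label{action}
\mathcal{S}=\int d^4x\frac{\sqrt{-g}}{16\pi}\Big[f\mathcal{R}-\frac12(\partial\phi)^2-\lambda\phi^4\Big]+S_m(\psi_m,g_{\mu\nu}),\qquad f=1+\xi\phi^2,
\end{equation}
with $\xi\ge1$ and $\lambda>0$. The parameter $\mu=\lambda/\xi^2$ is an inverse squared length. With $\tilde g_{\mu\nu}=A^{-2}g_{\mu\nu}$ and $A=e^{-a}=f^{-1/2}$, the action becomes
\begin{equation}
\mathcal{S}=\int d^4x\frac{\sqrt{-\tilde g}}{16\pi}\Big[\tilde{\mathcal{R}}-2(\partial\varphi)^2-4V\Big]+S_m(\psi_m,A^2\tilde g_{\mu\nu}),\qquad V=\frac{\mu}{4}A^4(f-1)^2 .
\end{equation}
The field $\varphi$, which vanishes with $\phi$, and its coupling $\sigma$ to matter are given by
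\begin{equation}\label{sigma}
\frac{d\varphi}{d\phi}=\frac{\sqrt{E}}{2f},\qquad
\sigma\equiv\frac{da}{d\varphi}=\frac{2\xi\phi}{\sqrt E},\qquad E=f+12\xi^2\phi^2 .
\end{equation}
Thus $\sigma$ has the sign of $\varphi$, and $3\sigma^2<1$. Our $\varphi$ is $\sqrt{4\pi}$ times the field used in \cite{OO,Oik}.

The inflationary approximation sets $\sigma=1/\sqrt3$ and $a=\varphi/\sqrt3$. This is the Einstein frame form of the Starobinsky theory $\mathcal{R}+\mathcal{R}^2/(4\mu)$, with $f=1+\mathcal{R}/(2\mu)$. The non-inflationary approximation expands these expressions further for small $a$.\footnote{In the normalization of \cite{Oik}, the inequality $3\sigma^2<1$ reads $|d\ln A/d\varphi|<\sqrt{16\pi/12}$. The non-inflationary equations of \cite{Oik} use twice this value, so the masses above $4M_\odot$ reported there should not be attributed to the action (\ref{action}).}

We need three properties of the exact coupling. For $\varphi\ge0$,
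\begin{gather}
\frac{\phi}{2\sqrt f}\le\varphi\le\frac{\phi\sqrt E}{2},\label{s1}\\
4\xi\varphi(1-4\sigma^2)\le\sigma\le4\xi\varphi,\qquad\text{hence}\qquad \sigma\ge\min\{2\xi\varphi,1/3\},\label{s2}\\
0\le\varphi-\sqrt3\,a\le\frac{{\rm arccosh}(e^a)}{2\sqrt\xi}.\label{s3}
\end{gather}
The first follows by integrating (\ref{sigma}). For the second, use $d\sigma/d\varphi=4\xi f/E^2\le4\xi$, together with $\sigma\ge4\xi\varphi/E$ and $1/E=1-(3+\frac1{4\xi})\sigma^2$. For the third, integrate $d\varphi/da=[3+\frac{1}{4\xi}(1-e^{-2a})^{-1}]^{1/2}$.

We describe the fluid by $h=\int_0^P dP/(\epsilon+P)$, whose central value is $h_c>0$. Throughout we assume the following:
\begin{itemize}
\item $\epsilon(h)$ is nondecreasing, locally Lipschitz, and zero for $h\le0$.
\item $\epsilon\ge{\rm const}\cdot h^s>0$ for small $h>0$, with some $1<s<3$.
\item $P<\epsilon$ for $0<h\le h_c$.
\end{itemize}
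This covers piecewise polytropes \cite{Read} whose outermost exponent lies in $(4/3,2]$, as long as $P<\epsilon$. Since $P\le(e^h-1)\epsilon$, the trace
\begin{equation}
\tau=\epsilon-3P
\end{equation}
is positive for small $h>0$. Also, there is a $\kappa\in[1/3,1)$ with $P\le\kappa\epsilon$ for all $h$ up to slightly above $h_c$. We write $\bar\tau=\max_{[0,h_c]}\tau$.

For a static, spherically symmetric star we take
\begin{equation}
d\tilde s^2=-e^{2\nu}dt^2+\ell^{-2}dr^2+r^2d\Omega^2,\qquad \ell=\sqrt{1-2m/r}.
\end{equation}
A prime denotes $d/dr$, and we abbreviate
\begin{gather}
K=\tfrac12\ell^2\varphi'^2,\qquad \rho=4\pi A^4\epsilon+K+V,\qquad p=4\pi A^4P+K-V,\nonumber\\
B=e^\nu/\ell,\qquad J=r^2e^\nu\ell\varphi',\qquad Q=r^2e^\nu\ell\nu',\qquad F=A^4\big[\mu(f-1)-4\pi\tau\big].
\end{gather}
The Tolman-Oppenheimer-Volkoff (TOV) equations are then
\begin{equation}\label{tov}
m'=r^2\rho,\qquad \nu'=\frac{m+r^3p}{r^2\ell^2},\qquad J'=r^2B\sigma F,\qquad h'=-\nu'+a',
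\end{equation}
with $m(0)=\varphi'(0)=0$, $h(0)=h_c$ and $\varphi(0)=\varphi_c>0$. The usual contraction argument at a regular center (cf.\ \cite{RS}) gives a unique local solution, which depends continuously on $\varphi_c$. Differentiation yields
\begin{gather}
p'=-(\rho+p)\nu'-\frac{4K}{r},\qquad B'=\frac{rB(\rho+p)}{\ell^2}\ge0,\qquad (re^\nu\ell)'=B\big[1-r^2(\rho-p)\big],\label{id1}\\
Q=B(m+r^3p),\qquad Q'=r^2B\big[4\pi A^4(\epsilon+3P)-2V\big].\label{id2}
\end{gather}
In the variable $y$ defined by $dy=dr/(r^2e^\nu\ell)$, the scalar equation reads
\begin{equation}\label{yy}
\varphi_{yy}=r^4e^{2\nu}\sigma F .
\end{equation}

By a \emph{star} we mean a solution on $[0,\infty)$ with bounded $m$ and $\varphi\to0$, in which $h$ is nonincreasing and first vanishes at a finite radius $R$, with vacuum beyond. Its mass is $M=m(\infty)$ and its Jordan frame radius is $A(R)R$. It is \emph{nodeless} if $\varphi>0$ everywhere. The pair $(\varphi,J)$ solves a linear system, so it never vanishes, and all zeros of $\varphi$ are simple.

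\subsection{Estimates valid for all couplings}

Let $D=\mu(f-1)-4\pi\epsilon$, so that $F=A^4(D+12\pi P)$. We call a point \emph{admissible} if
\begin{equation}\label{adm}
p>0\qquad\text{and}\qquad\min\{\varphi\varphi',D\}<0 .
\end{equation}
This open condition turns out to characterize stars.

\begin{lemma}\label{l:adm}
If all points of $[0,b)$ are admissible, then on $(0,b)$
\begin{gather}
\nu'\ge m/r^2>0,\qquad -\tfrac13\nu'\le a'\le\kappa\nu',\qquad |\varphi'|\le\sqrt3\,\nu',\qquad (1-\kappa)\nu'\le-h'\le\tfrac43\nu',\label{grad}\\
\mu(f-1)\le4\pi\epsilon_c,\qquad p\le4\pi P_c,\qquad \ell\ge\tfrac17,\qquad r\ell\nu'\le\tfrac{24}{7}.\label{amp}
\end{gather}
\end{lemma}

\begin{proof}
Since $p>0$, we have $\nu'\ge m/r^2$, $Q\ge Bm$ and $p'\le0$. Moreover $(Bm)'\ge4\pi r^2BA^4\epsilon$.

Where $\varphi\varphi'<0$, we use $-F\le4\pi A^4\epsilon$ to get $|J|'=-r^2B|\sigma|F\le(Bm)'/\sqrt3$. At the other points $D<0$, so $F\le12\pi\kappa A^4\epsilon$ and $|J|'\le\sqrt3\kappa(Bm)'$ almost everywhere. Hence $|J|\le\sqrt3\kappa Q$. Each maximal interval with $\varphi\varphi'<0$ starts at a zero of $J$, so on it $|J|\le Q/\sqrt3$. Since $\varphi'/\nu'=J/Q$ and $a'=\sigma\varphi'$, this proves (\ref{grad}). In particular $h$ decreases, so it stays in the range where $P\le\kappa\epsilon$.

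The maximum of $f$ on $[0,r]$ is attained at a point with $\varphi\varphi'\ge0$. There $D<0$, which gives the bound on $f$.

For the last two bounds we use the argument of Andr\'easson and of Karageorgis and Stalker \cite{And,KS}. Put $q=r\ell\nu'$ and $Y=q+4\ell$. From $Q'\le4r^2B\rho$ and (\ref{id1}) we get $(re^\nu Y)'\le4B(1+r^2p)$. Substituting $r^2p=q\ell-(1-\ell^2)/2$ gives
\begin{equation}
r\ell Y'\le2(1-\ell^2)-q(q+\ell).
\end{equation}
If $Y>4$, then $q(q+\ell)>4(1-\ell)(4-3\ell)\ge2(1-\ell^2)$, so $Y'<0$. As $Y(0)=4$, it follows that $q\le4(1-\ell)$. Together with $q\ell\ge(1-\ell^2)/2$, this gives $\ell\ge1/7$ and $q\le24/7$.
\end{proof}

From now on, $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{l:star}
A solution is a star if and only if it is admissible on $[0,\infty)$. Normalize $\nu(\infty)=0$ and let $1+z=e^{a-\nu}$ be the Jordan frame redshift. Every star satisfies
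\begin{equation}\label{univ}
\mu(f-1)\le4\pi\bar\tau,\qquad f\le\sqrt{1+z},\qquad a\le\tfrac14\max\{h,0\}+\tfrac13\ln25 .
\end{equation}
Moreover, with constants depending only on the EoS and on $h_c$,
\begin{gather}
c\le R\le C,\qquad |\nu|+|\varphi|+\rho+|F|\le C,\qquad cr\le-h'\le Cr\quad(r\le2R),\nonumber\\
|M-m|+|\nu|+|\varphi|\le C/r\quad(r\ge R).\label{unif}
\end{gather}
\end{lemma}

\begin{proof}
\emph{A star is admissible.} In vacuum $(\varphi J)'>0$. Since $\varphi\to0$, this forces $\varphi\varphi'<0$ for $r\ge R$.

Suppose that $\varphi\varphi'\ge0$ at some $r_1<R$, and let $[r_1,r_2]$ be the maximal interval on which this persists. Then $r_2<R$. We must have $\varphi(r_2)\ne0$, $\varphi'(r_2)=0$ and $F(r_2)\le0$, since otherwise $\varphi\varphi'>0$ just after $r_2$. As $D$ is nondecreasing on $[r_1,r_2]$, we obtain $D(r_1)\le D(r_2)\le-12\pi P(r_2)<0$.

It remains to show $p>0$. By (\ref{id1}), $p$ becomes negative immediately after any zero, including a zero at the center. So once $p\le0$, it stays negative. Outside the star $V$ decreases and $r^2V$ is integrable, so $r^3V\to0$. For large $r$ we therefore have $m+r^3p>0$ and $p'<0$, while $p\ge-V\to0$. Thus $p>0$ for large $r$, and hence everywhere.

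\emph{An admissible solution is a star.} By (\ref{amp}), $f_*=\sup f$ is finite. For the moment we allow the constants to depend on $f_*$. We have $V\le\pi\epsilon_c(f_*-1)$ and $K\le p+V$. Hence $\rho\le C$, $\nu'\le Cr$ and $-h'\le Cr$. There is thus a radius $r_1=c$ with $h(r_1)\ge h_c/2$, and $m\ge c\min\{r,r_1\}^3$.

To bound $R\in(0,\infty]$ we follow Ramming and Rein \cite{RR}. Inside the star $m\ge cr^3h^s$. Inserting the two lower bounds for $m$ into $-h'\ge(1-\kappa)m/r^2$ gives
\begin{equation}
c\Big(\frac1r-\frac1R\Big)\le h(r)\le Cr^{-2/(s-1)}\qquad(r_1\le r<R).
\end{equation}
Since $2/(s-1)>1$, every $r\in[r_1,R/2]$ obeys $r\le C$. Therefore $R\le C$.

For $r\ge R$ we have $D\ge0$, so $\varphi\varphi'<0$ and $|J|$ decreases. Since $p>0$, it follows that
\begin{equation}
V<K=\frac{J^2}{2r^4e^{2\nu}}\le\frac{C}{r^4}.
\end{equation}
Thus $\varphi\to0$, the solution is a star, and the decay estimates in (\ref{unif}) hold.

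\emph{Uniformity.} At a maximum of $f$ we have $F\le0$, which is the first bound in (\ref{univ}). By (\ref{grad}), $a+\nu/3$ is nondecreasing. So $3a\le-\nu$, which is the second bound.

Outside the star $Q'\le0$, so $(e^\nu)'=Q/(r^2\ell)\le24Re^{\nu(R)}/r^2$. Integration gives $e^{-\nu(R)}\le25$, and then $\ln(1+z(R))\le\frac43\ln25$. Since $\ln(1+z)=h+\ln(1+z(R))$, the third bound follows.

Consequently $f_*$ and $|\nu|$ are bounded independently of $\xi$ and $\mu$. The same is then true of all the constants above, and of $|\varphi|$ by (\ref{s3}).
\end{proof}

\subsection{Existence of the exact Higgs stars}

Consider the GR star with central value $h_c$. Its radius $R_0$ is finite, by the argument just given. On this background let $\psi$ be the regular solution of the linearized scalar equation,
\begin{equation}\label{lin}
(r^2e^\nu\ell\psi')'=-16\pi\xi r^2B\tau\psi,\qquad\psi(0)=1,
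\end{equation}
and let $n_0$ be its number of zeros in $(0,\infty)$. Sturm comparison in a shell where $\tau>0$ gives $n_0\ge c\sqrt\xi-1$, with $c$ depending only on the EoS and on $h_c$.

\begin{theorem}\label{t:ex}
For every $h_c>0$, every $\mu>0$ and every integer $0\le n<n_0$, there is a star whose scalar field has exactly $n$ zeros. In particular, nodeless stars exist for all $\mu>0$ once $\xi$ exceeds a threshold that does not depend on $\mu$.
\end{theorem}

\begin{proof}
We shoot in $x=\varphi_c$ and count zeros, in the manner of \cite{MTW}. Let $[0,b(x))$ be the maximal admissible interval, with $b=0$ if the center is not admissible. If $b<\infty$, the bounds of Lemma \ref{l:adm} show that the solution extends beyond $b$. If $b=\infty$, it is a star. Let $N(x)$ be the number of zeros of $\varphi$ in $[0,b(x)]$. We establish four facts.

(i) \emph{$N=0$ for large $x$, and $N\ge n_0$ for small $x$.} For large $x$ we have $D(0)>0$, so $b=0$. As $x\to0$, the metric and the fluid tend to the GR solution, and $\varphi/x\to\psi$ in $C^1$ on bounded intervals. On compact subsets of $[0,R_0)$ we then have $p>0$ and $D<0$. This suffices if the last zero $r_1$ of $\psi$ lies inside the star. If $r_1\ge R_0$, then $\psi'\ne0$ on some interval $[R_0-\delta,r_1+\delta]$. There $K\ge cx^2$ and $V\le Cx^4$, so $p>0$. Also $\varphi\varphi'<0$ until $\varphi$ vanishes, so this zero is counted too.

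(ii) \emph{The condition $N\ge j$ is open.} Near the $j$th zero we have $\varphi'\ne0$ and $K>V$. Nearby solutions are admissible until they enter this neighborhood. Within it they have $p>0$ and $\varphi\varphi'<0$ up to their own zero.

(iii) \emph{If $b(x)<\infty$, then $N(\tilde x)\le N(x)$ for $\tilde x$ near $x$.} Zeros are simple, so it suffices to show that just after $b$ either $p<0$ or $\min\{\varphi\varphi',D\}>0$. Indeed, these strict inequalities persist for nearby solutions.

If $p(b)\le0$, the first alternative follows from (\ref{id1}). Otherwise $\varphi\varphi'\ge0$ and $D\ge0$ at $b$. If $D(b)=0$, then $h$ decreases just after $b$. For $b>0$ this follows from (\ref{grad}). For $b=0$ it follows from $F(0)=12\pi A^4P_c$, which gives
\begin{equation}
h''(0)=-\tfrac13\rho(0)-p(0)+\tfrac13\sigma^2F(0)<0 .
\end{equation}
Now if $\varphi(b)=0$, then $D(b)=\epsilon(b)=0$, and both $\varphi\varphi'$ and $D$ are positive in the vacuum just after $b$. If $\varphi(b)\ne0$, then $F(b)>0$. So $\varphi\varphi'>0$ just after $b$, and therefore $D>0$ there as well.

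(iv) \emph{If $b(x)=\infty$, then $N(\tilde x)\le N(x)+1$ for $\tilde x$ near $x$.} Fix $r_1>R$. Nearby solutions have $N(x)$ zeros in $[0,r_1]$ and $h(r_1)<0$. Beyond $r_1$ they remain in vacuum as long as they are admissible, and a zero in vacuum is not admissible.

Now let $x_n=\sup\{x:N(x)\ge n+1\}$, which is positive and finite by (i). By (ii), $N(x_n)\le n$, and $x_n$ is a limit of points with $N\ge n+1$. Hence (iii) forces $b(x_n)=\infty$, and (iv) forces $N(x_n)=n$.
\end{proof}

The stars with $n\ge1$ pass through $\phi=0$ inside the fluid, where both approximations fail. We therefore turn to the nodeless stars, which are the ones the approximations are meant to describe.

\subsection{The strong coupling limit}

By a \emph{limit star} we mean a limit of the kind obtained in the next theorem. We call $\{\varphi=0\}$ its \emph{contact set}.

\begin{theorem}\label{t:lim}
Fix the EoS and $h_c$. Take nodeless stars with $\xi_k\to\infty$ and $\mu_k\to\mu\in[0,\infty)$. Along a subsequence, $(m,\nu,\varphi)$ converge uniformly on $[0,\infty)$ and locally in $C^1$, and the masses and radii converge. The limit has $a=\varphi/\sqrt3$. It satisfies (\ref{tov}) with the scalar equation replaced by the obstacle problem
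\begin{equation}\label{obst}
\varphi\ge0,\qquad J'\le\frac{r^2BF}{\sqrt3},\qquad\varphi\Big(J'-\frac{r^2BF}{\sqrt3}\Big)=0\qquad\text{almost everywhere}.
\end{equation}
In addition:
\begin{itemize}
\item[(a)] $\varphi>0$ on each connected component of $\{\tau\ge0\}$ that contains a point with $\tau>0$. This includes the surface and the exterior.
\item[(b)] If $\varphi=0$ and $\tau<0$ on an open interval, then on each compact subinterval $\xi_k^2\phi_k^2\le e^{-c\sqrt{\xi_k}}$ for large $k$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{unif}) we have $|J'|\le Cr^2$, $|J|\le Cr^3$ and $m\le Cr^3$. The equations then bound $m''$, $\nu''$ and $\varphi''$ on bounded intervals, uniformly in $k$. The Arzel\`a--Ascoli theorem and the decay in (\ref{unif}) give the stated convergence. The radii converge because $-h'\ge cr$. By (\ref{s3}), $a=\varphi/\sqrt3$ in the limit. The equations for $m$, $\nu$ and $h$, the identities (\ref{id2}) and the bounds of Lemma \ref{l:star} pass to the limit, in integrated form where necessary.

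On compact subsets of $\{\varphi>0\}$ we have $\sigma_k\to1/\sqrt3$, so $J'=r^2BF/\sqrt3$ there. On the contact set $J=0$. Since $J$ is locally Lipschitz, $J'=0$ almost everywhere on that set.

To prove (a), suppose first that $\varphi\equiv0$ on a compact interval, away from the center, on which $\tau>0$. There $F_k\le-c$, and by (\ref{s2}) $\sigma_k/\varphi_k\to\infty$ uniformly. Sturm comparison in (\ref{yy}) then gives a zero of $\varphi_k$, which is a contradiction.

Next, on $\{\tau\ge0\}$ we have $J'\le Cr^2\varphi$. Suppose that $\varphi(r_1)=0$ at a point of this set, so that $J(r_1)=0$. Integrating twice gives $\sup\varphi\le C\delta^2\sup\varphi$ on the $\delta$-neighborhood of $r_1$ in its component. So $\varphi$ vanishes near $r_1$, and hence on the whole component. This proves (a). In particular $F=-4\pi\tau\ge0$ on the contact set, which completes (\ref{obst}).

To prove (b), we work on a slightly larger compact interval. There $\varphi_k\to0$ uniformly, and (\ref{s2}) and (\ref{yy}) give
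\begin{equation}
(\varphi_k)_{yy}\ge c\min\{\xi_k\varphi_k,1\}.
\end{equation}
Let $y_0$ be a point of the smaller interval. Reversing $y$ if necessary, we may assume $(\varphi_k)_y(y_0)\ge0$. Then $\varphi_k$ increases on $[y_0,y_0+2d]$, for a fixed $d>0$. If $\xi_k\varphi_k(y_0+d)\ge1$, then $\varphi_k(y_0+2d)\ge cd^2/2$, which is impossible for large $k$. Hence $(\varphi_k)_{yy}\ge c\xi_k\varphi_k$ on $[y_0,y_0+d]$, and
\begin{equation}
1>\xi_k\varphi_k(y_0+d)\ge\xi_k\varphi_k(y_0)\cosh\big(d\sqrt{c\xi_k}\big).
\end{equation}
Since $\phi\le2\sqrt f\,\varphi$, this proves (b).
\end{proof}

For $\mu>0$ the limit has a simple meaning. Where $\varphi>0$ the Starobinsky equations hold, and $\mathcal{R}=2\mu(f-1)>0$. In the interior of the contact set the Einstein equations hold, with $f=1$ and $\mathcal{R}=8\pi\tau\le0$. These are the equations of the Lagrangian
\begin{equation}\label{onesided}
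\mathcal{R}+\frac{\max(\mathcal{R},0)^2}{4\mu}.
\end{equation}
Formally, (\ref{onesided}) arises by dropping the kinetic term in (\ref{action}) and maximizing over \emph{real} $\phi$. This is the elimination used in \cite{Kehagias}, with the constraint $\phi^2\ge0$ retained. The same two branches are familiar from the mixed Higgs--$\mathcal{R}^2$ model \cite{He}. The formal step does not select a branch, since $\phi\equiv0$ also solves the exact equations. Part (a) shows that nodeless stars avoid the trivial branch wherever $\tau>0$.

\subsection{Validity and failure of the two approximations}

We can now state the main result.

\begin{theorem}\label{t:dich}
Fix the EoS and $h_c$.
\begin{itemize}
\item[(a)] Suppose that $3P\le\epsilon$ on $[0,h_c]$. Then every limit star has an empty contact set. For each $\mu>0$ there is a $c>0$ such that, for all large $\xi$, every nodeless star has $\xi\phi^2\ge c$ on $[0,R]$. The inflationary approximation then holds throughout the star, with $1-3\sigma^2=O(1/\xi)$.
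\item[(b)] Suppose that $3P>\epsilon$ somewhere in $(0,h_c]$. Then there is a $\mu_0$ with the following property. For each $\mu\ge\mu_0$ there is a $c>0$ such that, for all large $\xi$, every nodeless star contains a layer of thickness at least $c$ in which $\xi^2\phi^2\le e^{-c\sqrt\xi}$. Both approximations fail in this layer.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), $\{\tau\ge0\}=[0,\infty)$, so Theorem \ref{t:lim}(a) gives $\varphi>0$ for every limit star. A sequence of nodeless stars with $\xi_k\to\infty$ and $\min_{[0,R_k]}\xi_k\phi_k^2\to0$ would have a limit star with a zero. This proves the lower bound. Finally, $1-3\sigma^2=f/E\le f/[12\xi(f-1)]$.

In case (b), choose $[h_1,h_2]\subset(0,h_c)$ on which $\tau<0$. By (\ref{unif}), the corresponding layer of a limit star lies in $c\le r\le C$ and has thickness at least $c$. In this layer $\varphi_{yy}\ge c$ wherever $\varphi>0$. These constants do not depend on $\mu$.

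Suppose that $\varphi>0$ at a point of the middle third of the layer. Moving from that point in a direction in which $\varphi$ does not decrease, we find $\varphi\ge c'$ at the edge of the layer, with $c'>0$ independent of $\mu$. But (\ref{univ}) gives $\varphi\le\frac{\sqrt3}{2}\ln(1+4\pi\bar\tau/\mu)$, which is below $c'$ for $\mu\ge\mu_0$. So the middle third lies in the contact set, and Theorem \ref{t:lim}(b) applies.

If no single $c$ worked for all nodeless stars with large $\xi$, we could choose a sequence violating the claim with $c=1/k$. A convergent subsequence would contradict what was just shown.
\end{proof}

For typical stiff EoSs the trace changes sign once, and the failure can be located explicitly. Assume that $\tau>0$ for $0<h<h_0$ and $\tau<0$ for $h_0<h\le h_c$, and define
\begin{equation}
\gamma(h)=\min_{[h,h_c]}\frac{3P-\epsilon}{3P+\epsilon},\qquad I=\int_{h_0}^{h_c}\frac{\gamma(h)}{3-\gamma(h)}\,dh .
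\end{equation}
The number $I$ is computed from the EoS alone.

\begin{theorem}\label{t:core}
Suppose that
\begin{equation}\label{crit}
I>\min\Big\{\frac12\ln\Big(1+\frac{4\pi\bar\tau}{\mu}\Big),\ \frac{h_0}{4}+\frac{\ln25}{3}\Big\},
\end{equation}
where the first entry is infinite for $\mu=0$. Then the contact set of every limit star is a ball $[0,r_*]$ with $r_*>0$ and $h(r_*)>h_0$. In this ball the solution is the GR solution with the same central pressure, up to a rescaling of time. Along the converging sequence,
\begin{equation}\label{rate}
\lim_{k\to\infty}\frac{\ln\phi_k(0)}{\sqrt{\xi_k}}=-\int_0^{r_*}\sqrt{\frac{16\pi(3P-\epsilon)}{1-2m/r}}\;dr .
\end{equation}
\end{theorem}

\begin{proof}
Define $r_0$ by $h(r_0)=h_0$. Theorem \ref{t:lim}(a) gives $\varphi>0$ on $[r_0,\infty)$. On $[0,r_0]$ we have $J'\ge0$, so $\varphi$ is nondecreasing. The contact set is thus either empty or an interval $[0,r_*]$ with $r_*<r_0$.

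Suppose that $\varphi>0$ on $(0,r_0]$. On this interval,
\begin{equation}
\sqrt3J'\ge4\pi r^2BA^4(3P-\epsilon),\qquad Q'\le4\pi r^2BA^4(3P+\epsilon).
\end{equation}
Integration gives $\sqrt3J(r)\ge\gamma(h(r))\,Q(r)$, that is, $a'\ge\gamma\nu'/3$. Since $\nu'=a'-h'$, we get $a'\ge-h'\gamma/(3-\gamma)$, and so $a(r_0)\ge I$. By (\ref{univ}) this contradicts (\ref{crit}). Hence $r_*>0$, and on $[0,r_*]$ the equations reduce to those of GR.

To prove (\ref{rate}), fix $\delta>0$ with $r_*+\delta<r_0$, and drop the index $k$. The function $w=\ell\varphi'/(\sqrt\xi\,\varphi)$ obeys
\begin{equation}\label{ric}
w'=\frac{\sqrt\xi}{\ell}\,(G-w^2)-\Big(\frac2r+\nu'\Big)w,\qquad G=\frac{\sigma F}{\xi\varphi},\qquad w(0)=0 .
\end{equation}
For large $k$ we have $0<G\le4F\le C$ on $[0,r_*+\delta]$, and hence $0\le w\le C$ there.

On compact subsets of $(0,r_*)$, Theorem \ref{t:lim}(b) gives $\xi\varphi\to0$. By (\ref{s2}), $G$ then converges uniformly to $w_*^2$, where $w_*=\sqrt{16\pi(3P-\epsilon)}$ is evaluated on the limit star. On these sets $w_*$ is positive and Lipschitz, so (\ref{ric}) becomes
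\begin{equation}
(w-w_*)'=-\frac{\sqrt\xi}{\ell}\big[(w+w_*)(w-w_*)+o(1)\big].
\end{equation}
Gronwall's inequality gives $w\to w_*$ at every point of $(0,r_*)$. By dominated convergence,
\begin{equation}
\frac1{\sqrt\xi}\ln\frac{\varphi(r_*+\delta)}{\varphi(0)}=\int_0^{r_*+\delta}\frac{w}{\ell}\,dr=\int_0^{r_*}\frac{w_*}{\ell}\,dr+O(\delta)+o(1).
\end{equation}
Here $\varphi(r_*+\delta)$ has a positive limit. Also $\xi\varphi(0)\to0$, because $\varphi$ increases near the center, so $\phi(0)/\varphi(0)\to2$ by (\ref{s1}) and (\ref{s2}). Letting $\delta\to0$ gives (\ref{rate}).
\end{proof}

The failure is visible in the metric itself. If the core solved both the Einstein and the Starobinsky equations with the same fluid, their difference would give
\begin{equation}
\mathcal{R}\big(\mathcal{R}_{\mu\nu}-\tfrac14\mathcal{R}g_{\mu\nu}\big)=\nabla_\mu\nabla_\nu\mathcal{R}-g_{\mu\nu}\Box\mathcal{R}.
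\end{equation}
The trace is $\Box\mathcal{R}=0$, so $\mathcal{R}$ is constant by regularity at the center. Since $\mathcal{R}=8\pi\tau\ne0$, this forces $\epsilon+P=0$, which is false. A limit star with a core is therefore not a Starobinsky star for any value of the $\mathcal{R}^2$ coefficient.

As an example, let the sound speed equal one above $h_0$. With $u=e^{2(h-h_0)}$ we have $P=P_0(2u-1)$ and $\epsilon=P_0(2u+1)$, and
\begin{equation}
I=\ln u_c-\frac9{10}\ln\frac{10u_c-1}{9}.
\end{equation}
For $P_c=0.6\,\epsilon_c$ this gives $u_c=2$ and $I>0.0206$, so a core exists whenever $\mu\ge300\,\bar\tau$. For $\bar\tau=5\times10^{14}\,{\rm g\,cm^{-3}}$, it suffices that $\mu\ge0.12\,{\rm km}^{-2}$.

More generally, suppose that $\tau<0$ for all $h>h_0$ and $\liminf_{h\to\infty}P/\epsilon>1/3$. Then $I\to\infty$ with $h_c$. Above a finite central pressure, the second entry of (\ref{crit}) thus produces a core for \emph{every} $\mu$. This last threshold is crude: it needs $h_c>5$, far beyond the range of stable NSs.

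We finally return to the non-inflationary window, assuming $3P\le\epsilon$. Theorem \ref{t:dich}(a) and (\ref{univ}) show that, at fixed $\mu$ and large $\xi$, every nodeless star satisfies
\begin{equation}\label{window}
\frac{1}{12\xi}\ll c\le\xi\phi^2\le\min\Big\{\frac{4\pi\bar\tau}{\mu},\ \sqrt{1+z}-1\Big\}\qquad\text{on }[0,R].
\end{equation}
For $\mu\gg4\pi\bar\tau$, the non-inflationary approximation is therefore self-consistent from the center to the surface.

The couplings of \cite{Oik}, with $\xi\sim10^5$ and $\mu\sim10^{-11}$ in stellar units, suggest instead the limit $\mu\to0$. Let
\begin{equation}
\chi=\inf_{(0,h_c]}\frac{\epsilon-3P}{\epsilon+3P}.
\end{equation}
A limit star with $\mu=0$ has $-\sqrt3J'\ge\chi Q'$, so $a'\le-\chi\nu'/3$. Integrating from $r$ to infinity gives $a\ge-\chi\nu/3$. Combined with (\ref{univ}), this yields
\begin{equation}\label{twosided}
(1+z)^{2\chi/(3+\chi)}\le f\le(1+z)^{1/2}.
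\end{equation}
For $\chi>0$, the quantity $\xi\phi^2=f-1$ is thus set by the redshift and does not become small as $\xi$ grows. This is the precise form of the observation in \cite{Oik} that a compact star can leave the window. Table \ref{tab} collects the regimes.

\begin{table}[h!]
\caption{Nodeless Higgs stars as $\xi\to\infty$, and the status of the two approximations inside the star.}
\label{tab}
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Matter} & $\mu$ & \textbf{Higgs field} & \textbf{Inflationary} & \textbf{Non-inflationary}\\ \hline
$3P<\epsilon$ & $\mu\to0$ & Eq.~(\ref{twosided}) & holds & holds for small $z$\\ \hline
$3P\le\epsilon$ & $\mu\gg4\pi\bar\tau$ & Eq.~(\ref{window}) & holds & holds\\ \hline
$3P>\epsilon$ somewhere & $\mu\ge\mu_0$ & exponentially small in a layer & fails & fails\\ \hline
$3P>\epsilon$ in the core & Eq.~(\ref{crit}) & Eq.~(\ref{rate}) & fails & fails\\ \hline
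\end{tabular}
\end{center}
\end{table}

\section*{Concluding Remarks}

We have studied static NSs in the Higgs scalar-tensor model without approximating its coupling or its potential. Stars exist at every central pressure once $\xi$ is large, and at strong coupling the nodeless ones are described by the one-sided theory (\ref{onesided}). The inflationary approximation is valid for all $\mu$ exactly when $3P\le\epsilon$ throughout the star. When this inequality is violated and $\mu$ is large enough, a region forms in which the Higgs field disappears and GR is restored. The non-inflationary approximation has its own range of validity. Thus the inflationary approximation is neither always consistent nor the only consistent one.

Some limitations should be noted. We have not proved that the limit star is unique at a given central pressure, which is why convergence is stated along subsequences. We have not studied dynamical stability or EoSs with density jumps. As in \cite{OO,Oik}, the potential has no vacuum expectation value and $\mu$ is a free parameter on the stellar scale. If $\mu$ is instead fixed in Planck units by the amplitude of the primordial spectrum, then (\ref{univ}) gives $\xi^2\phi^2\le4\pi\xi\bar\tau/\mu\ll1$, and neither approximation applies. A natural next step is to solve (\ref{obst}) for modern EoSs, and to determine how the core changes the maximum mass and the tidal deformability relative to Starobinsky gravity.

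\end{document}
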